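\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Hs}{\mathcal H^s}
\newcommand{\DD}{\mathcal D}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\title[Dimension drop: a short proof]{A short proof of the failure of dimension drop for harmonic measure on Ahlfors regular boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai, Jeznach and Tolsa proved that every $s\in(0,1)$ is the dimension of
an Ahlfors regular compact planar set on which harmonic measure is
comparable to $\mathcal H^s$. We give a short and elementary proof. At
each step we replace every disc by a ring of equally spaced smaller
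discs, whose number is proportional to the harmonic measure of the disc
being replaced. The estimates use only the maximum principle, Harnack's
inequality in a fixed annulus, and one explicit barrier.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K\subset\C$ be a nonpolar compact set with connected complement
$\Omega$. The harmonic measure $\omega^\infty$ of $\Omega$ with pole at
infinity is the probability measure on $\partial\Omega$ that gives the
value at $\infty$ of the bounded solutions of the Dirichlet problem. Its
dimension $\dim_{\mathcal H}\omega^\infty$ is the least Hausdorff
dimension of a Borel set of full measure, and one speaks of
\emph{dimension drop} when this number is smaller than
$\dim_{\mathcal H}\partial\Omega$.

By a theorem of Jones and Wolff~\cite{JW88}, one always has
$\dim_{\mathcal H}\omega^\infty\le1$. The dimension also drops for many
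self-similar Cantor sets of dimension at most $1$; see
Carleson~\cite{Car85}, Makarov and Volberg~\cite{MV86}, and
Batakis~\cite{Bat96}. One may ask whether self-similarity can be weakened
to \emph{$s$-Ahlfors regularity}, that is, to the condition
\[
 C^{-1}r^s\le\Hs(K\cap B(x,r))\le Cr^s
 \qquad\text{for all } x\in K \text{ and } 0<r<\diam K.
\]
Tolsa~\cite{T24} showed that it can when $K$ lies on a line and
$1/2\le s<1$. In general it cannot: David, Jeznach and
Julia~\cite{DJJ23} found Ahlfors regular sets with
$\omega^\infty\approx\Hs|_K$ for $s$ up to about $0.4$. Outside the
Ahlfors regular class there were earlier examples of comparability with
a Hausdorff measure, due to Bishop (unpublished, and known to us only
through the mention in~\cite{DJJ23}) and to Alpan and
Goncharov~\cite{AG14}. Recently, Cai, Jeznach and Tolsa reached all
$s<1/2$ on the line~\cite{CJTline} and all $s<1$ in the
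plane~\cite{CJT}. The purpose of this paper is to give a simpler proof
of the planar result.

\begin{theorem}[Cai--Jeznach--Tolsa]\label{thm:main}
Let $0<s<1$. There are an $s$-Ahlfors regular compact set $K\subset\C$,
with connected complement, and a constant $C\ge1$ such that the harmonic
measure $\omega^\infty$ of $\C\setminus K$ satisfies
\[
 C^{-1}\Hs(F)\le\omega^\infty(F)\le C\Hs(F)
 \qquad\text{for every Borel set }F\subset K.
\]
In particular, $\omega^\infty$ has dimension $s$.
\end{theorem}

\subsection*{Idea of the construction}
In \cite{DJJ23,CJT} every parent has the same number of children, and
the children are moved until the uniform Bernoulli measure has exactly
constant potential. In \cite{CJT} this is done by polynomial
deformations which cancel more and more Fourier modes of the potential
as $s\to1$.

We do not deform the configuration of children, and vary their
\emph{number} instead. Fix a small $\lambda>0$. The $n$-th generation
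is a union $K_n$ of discs of radius $\lambda^n$, with harmonic measure
$\omega_n$. Each of these discs $D$ is replaced by
\[
 N_D=\bigl\lceil\lambda^{-(n+1)s}\,\omega_n(D)\bigr\rceil
\]
discs of radius $\lambda^{n+1}$, equally spaced along $\partial D$. If
$\omega_n(D)\approx\lambda^{ns}$, then $N_D\approx\lambda^{-s}$. Since
$s<1$, there is room for that many children. Since $s>0$, they form a
Faraday cage, and together they receive almost the same harmonic measure
as $D$ did. By Harnack's inequality they share it equally, up to an
absolute constant. Hence each child has harmonic measure
$\lambda^{(n+1)s}$ up to an absolute constant, \emph{which does not
depend on the constant in $\omega_n(D)\approx\lambda^{ns}$}. Thus the
errors do not accumulate, and nothing has to be cancelled. The resulting
set differs from the one in \cite{CJT}, and we do not identify its
harmonic measure with a Bernoulli measure.

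Several ingredients come from earlier work. The principle of repairing
in each generation the imbalance left by the previous one is due to
David, Jeznach and Julia, who also considered children placed at roots
of unity. The use of very many children on a circle to approach $s=1$
is from \cite{CJT}. Lemma~\ref{lem:ring} is a form of the known
shielding estimate for a ring of discs; see Chapman, Hewett and
Trefethen~\cite{CHT15}. Comparing harmonic measure with the Green
function on a separating annulus, and modifying a boundary inside
separated discs, are classical techniques \cite{Car85,MV86,JW88}. What
we add is the rule for $N_D$ and the observation that it closes the
induction. No result from these papers is used in the proof.

\subsection*{Organization of the paper}
Section~\ref{sec:green} recalls the textbook facts about Green functions
that we need. Section~\ref{sec:ring} contains the estimates for one
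ring. In Section~\ref{sec:induction} we carry out the induction, pass to
the limit, and prove Theorem~\ref{thm:main}.

\subsection*{AI Disclosure}
The argument and the text of this paper were produced by an AI system.

\section{Green functions and isolated discs}\label{sec:green}

All discs $D=B(x,r)$ are closed, and $tD=B(x,tr)$. We write
$\avg{u}{\Gamma}$ for the mean of a function $u$ over a circle $\Gamma$.

We call a nonempty compact set $E\subset\C$ \emph{admissible} if
$\C\setminus E$ is connected and there is a continuous function
$G_E:\C\to[0,\infty)$ which vanishes on $E$, is harmonic in
$\C\setminus E$, and equals $\log|z|+O(1)$ as $z\to\infty$. The
following facts are standard; see \cite[Sections~3.6 and
4.2--4.4]{Ran95}. A finite union of disjoint discs is admissible. If $E$
is admissible, then $E$ is nonpolar, $G_E$ is the Green function of
$\C\setminus E$ with pole at infinity, $G_E>0$ off $E$, and
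\begin{equation}\label{eq:potential}
 G_E(z)=\int\log|z-w|\,d\omega_E(w)-\log\operatorname{cap}E,
 \qquad z\in\C,
\end{equation}
where $\omega_E$ is the harmonic measure of $\C\setminus E$ with pole at
infinity.

We say that a disc $D$ is \emph{isolated} for $E$ if
$E\cap4D\subset D$. It is then isolated for every subset of $E$ as well.
The mean of $\log|\cdot-w|$ over $\partial B(x,r)$ is
$\log\max(r,|x-w|)$. So if $D$ is isolated for an admissible set $E$,
then \eqref{eq:potential} gives, with $e=2.718\ldots$,
\begin{equation}\label{eq:flux}
 \omega_E(D)=\avg{G_E}{\partial(eD)}-\avg{G_E}{\partial D}.
\end{equation}
In the same situation, Harnack's inequality in the annulus
$4D\setminus D$ gives
\begin{equation}\label{eq:harnack}
 \max_{\partial(eD)}G_E\le H\min_{\partial(eD)}G_E,
\end{equation}
where $H\ge1$ is an absolute constant.

\begin{lemma}\label{lem:stability}
Let $F\subset E$ be admissible sets, and put $\delta=\max_EG_F$. Then
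$0\le G_F-G_E\le\delta$ in $\C$, and
\[
 |\omega_F(D)-\omega_E(D)|\le\delta
\]
for every disc $D$ which is isolated for $E$.
\end{lemma}

\begin{proof}
The continuous function $G_F-G_E$ takes values in $[0,\delta]$ on $E$.
Outside $E$ it is harmonic and bounded, hence harmonic at $\infty$ too.
The maximum principle gives the first claim. By \eqref{eq:flux},
$\omega_F(D)-\omega_E(D)$ is a difference of two means of this function,
and the second claim follows.
\end{proof}

\section{The circular configuration}\label{sec:ring}

\subsection{A single ring}
In this section $\lambda>0$ and the integer $N$ satisfy
\begin{equation}\label{eq:room}
 N\ge2,\qquad N\lambda\le\tfrac14.
\end{equation}
Put $a=1-\lambda$ and $\zeta_j=e^{2\pi ij/N}$. The \emph{children} of a
disc $D=B(x,r)$ are the discs
\[
 B(x+ar\zeta_j,\lambda r)\subset D,\qquad 0\le j<N,
\]
and the \emph{ring} $R=R(D,N)$ is their union. The distance between two
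of their centers is at least $2ar\sin(\pi/N)\ge4ar/N>5\lambda r$. So the
children are disjoint, and each child $D'$ is isolated for $R$. Also
$4D'\subset2D$. By rotational symmetry,
\begin{equation}\label{eq:symmetry}
 \omega_R(D')=1/N.
\end{equation}

\begin{lemma}\label{lem:ring}
We have $G_R\le\frac1N\log\frac2\lambda$ on $D$.
\end{lemma}

\begin{proof}
We may assume that $D=B(0,1)$. Let $P(z)=z^N-a^N$; its zeros are the
centers of the children. If $z\in B(a,\lambda)$, then $|z|\le1$, and so
\[
 |z^{N-1}-1|\le N|z-1|\le2N\lambda\le\tfrac12.
\]
Hence $\operatorname{Re}P'\ge N/2\ge1$ on $B(a,\lambda)$, and
integration from $a$ gives $|P|\ge\lambda$ on $\partial B(a,\lambda)$.
By symmetry, $|P|\ge\lambda$ on $\partial R$. The function
\[
 \frac1N\log\frac{|P|}{\lambda}-G_R
\]
is thus nonnegative on $\partial R$. It is harmonic and bounded in
$\C\setminus R$, so it is nonnegative there too. Since $|P|\le2$ on $D$
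and $G_R=0$ on $R$, the lemma follows.
\end{proof}

\subsection{A ring inside a larger set}
Both \eqref{eq:symmetry} and Lemma~\ref{lem:ring} persist, up to the
absolute constant $C_0=H^2$, whatever is added to the ring outside $4D$.

\begin{lemma}\label{lem:local}
Let $F$ be an admissible set with $F\cap4D=R(D,N)$. Then every child
$D'$ of $D$ is isolated for $F$ and satisfies
\begin{equation}\label{eq:share}
 C_0^{-1}\,\frac{\omega_F(D)}N\le\omega_F(D')
 \le C_0\,\frac{\omega_F(D)}N.
\end{equation}
Moreover,
\begin{equation}\label{eq:shield}
 \max_DG_F\le C_0\,\frac{\omega_F(D)}N\,\log\frac2\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Write $R=R(D,N)$. Since $4D'\subset2D$, we have
$F\cap4D'=R\cap4D'=D'$, so $D'$ is isolated for $F$.

Let $m$ be the minimum of $G_F/G_R$ on $\partial(eD)$. Applying
\eqref{eq:harnack} to $F$ and to $R$, we obtain
\begin{equation}\label{eq:sandwich}
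 mG_R\le G_F\le C_0mG_R
\end{equation}
on $\partial(eD)$. Both Green functions vanish on $R$ and are harmonic
in the rest of $eD$. By the maximum principle, \eqref{eq:sandwich} holds
throughout $eD$.

We average \eqref{eq:sandwich} over the circle $\partial(eD')\subset eD$.
As $G_F=G_R=0$ on $\partial D'$, the identities \eqref{eq:flux} and
\eqref{eq:symmetry} give
\[
 \frac mN\le\omega_F(D')\le\frac{C_0m}N.
\]
Summing over the children, we get $m\le\omega_F(D)\le C_0m$. These two
estimates imply \eqref{eq:share}. Finally, \eqref{eq:shield} follows
from \eqref{eq:sandwich}, Lemma~\ref{lem:ring}, and $m\le\omega_F(D)$.
\end{proof}

\section{The inductive construction and the limiting set}
\label{sec:induction}

\subsection{The parameters and the inductive goal}
Fix $0<s<1$ and put $A=4C_0$. Choose $\lambda\in(0,1)$ so small that
\begin{equation}\label{eq:parameters}
 \lambda^s\le\frac1{2A},\qquad
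 \lambda^{1-s}\le\frac1{8A},\qquad
 \eta:=C_0A\lambda^s\log\frac2\lambda\le\frac1{8A^2}.
\end{equation}
We shall construct finite families $\DD_n$ of disjoint discs of radius
$\lambda^n$. We denote by $K_n$ the union of the discs in $\DD_n$, and
write $G_n=G_{K_n}$ and $\omega_n=\omega_{K_n}$. The inductive
hypothesis is that
\begin{equation}\label{eq:hypothesis}
 \text{every $D\in\DD_n$ is isolated for $K_n$ and satisfies}\quad
 A^{-1}\lambda^{ns}\le\omega_n(D)\le A\lambda^{ns}.
\end{equation}
It holds for $n=0$ with $\DD_0=\{B(0,1)\}$.

\subsection{Choosing the number of children and closing the induction}
Assume \eqref{eq:hypothesis}. For $D\in\DD_n$, set
\[
 N_D=\bigl\lceil\lambda^{-(n+1)s}\,\omega_n(D)\bigr\rceil.
\]
The number being rounded lies between $A^{-1}\lambda^{-s}\ge2$ and
$A\lambda^{-s}$. Rounding at most doubles it, and therefore
\begin{equation}\label{eq:ND}
 A^{-1}\lambda^{-s}\le N_D\le2A\lambda^{-s},
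 \qquad
 \frac12\lambda^{(n+1)s}\le\frac{\omega_n(D)}{N_D}\le\lambda^{(n+1)s}.
\end{equation}
In particular $N_D\ge2$ and $N_D\lambda\le2A\lambda^{1-s}\le1/4$, as
required in \eqref{eq:room}. Let $\DD_{n+1}$ consist of the discs
forming the rings $R(D,N_D)$, $D\in\DD_n$. These discs are disjoint,
and $K_{n+1}\subset K_n$.

\begin{proposition}[Inductive step]\label{prop:step}
The family $\DD_{n+1}$ satisfies \eqref{eq:hypothesis} with $n+1$ in
place of $n$, and
\begin{equation}\label{eq:increment}
 0\le G_{n+1}-G_n\le\frac{\lambda^{ns}}{4A}\qquad\text{in }\C.
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=\max_{K_n}G_{n+1}$. By Lemma~\ref{lem:stability},
\begin{equation}\label{eq:change}
 |\omega_{n+1}(D)-\omega_n(D)|\le\delta,\qquad D\in\DD_n.
\end{equation}
Each $D\in\DD_n$ is isolated for $K_n$, so $K_{n+1}\cap4D=R(D,N_D)$, and
Lemma~\ref{lem:local} applies with $F=K_{n+1}$. We use
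\eqref{eq:shield} in a disc $D\in\DD_n$ where the maximum $\delta$ is
attained. Together with \eqref{eq:change}, \eqref{eq:hypothesis} and
\eqref{eq:ND}, it gives
\[
 \delta\le C_0\,\frac{\omega_n(D)+\delta}{N_D}\,\log\frac2\lambda
 \le\eta\,(A\lambda^{ns}+\delta).
\]
Since $\eta\le1/(8A^2)\le1/2$, we conclude that
\[
 \delta\le2\eta A\lambda^{ns}\le\frac{\lambda^{ns}}{4A}.
\]
By Lemma~\ref{lem:stability}, this proves \eqref{eq:increment}.

Now let $D\in\DD_n$ be arbitrary. The last estimate and
\eqref{eq:hypothesis} show that $\delta\le\omega_n(D)/4$. Hence, by
\eqref{eq:change} and \eqref{eq:ND},
\[
 \frac38\lambda^{(n+1)s}\le\frac{\omega_{n+1}(D)}{N_D}
 \le\frac54\lambda^{(n+1)s}.
\]
By Lemma~\ref{lem:local}, every child $D'$ of $D$ is isolated for
$K_{n+1}$ and satisfies
\[
 \frac3{8C_0}\lambda^{(n+1)s}\le\omega_{n+1}(D')
 \le\frac{5C_0}4\lambda^{(n+1)s}.
\]
As $A=4C_0$, this is the required bound.
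\end{proof}

\subsection{Passage to the limit}
Let $K=\bigcap_{n\ge0}K_n$. This is a nonempty compact set. Its
complement is connected, because it is the increasing union of the
connected sets $\C\setminus K_n$.

\begin{lemma}\label{lem:limit}
The set $K$ is admissible, and $\omega^\infty=\omega_K$ satisfies
\[
 \frac{\lambda^{ns}}{2A}\le\omega^\infty(D)\le2A\lambda^{ns},
 \qquad D\in\DD_n,\quad n\ge0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:increment} and $\lambda^s\le1/2$, the functions $G_n$
converge uniformly in $\C$ to a continuous function $G$ with
\[
 0\le G-G_n\le\frac{\lambda^{ns}}{2A},\qquad n\ge0.
\]
The limit vanishes on $K$, is harmonic in each $\C\setminus K_n$, and
differs from $G_0=\log^+|z|$ by a bounded function. Thus $K$ is
admissible and $G_K=G$. Also $\max_{K_n}G\le\lambda^{ns}/(2A)$, so
Lemma~\ref{lem:stability}, applied to $K\subset K_n$, gives
$|\omega^\infty(D)-\omega_n(D)|\le\lambda^{ns}/(2A)$ for $D\in\DD_n$.
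The claim now follows from \eqref{eq:hypothesis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in K$ and $0<r\le2$, and choose $n\ge0$ with
$2\lambda^{n+1}<r\le2\lambda^n$. Let $D\in\DD_n$ and $D'\in\DD_{n+1}$ be
the discs containing $x$. Then $D'\subset B(x,r)\subset4D$ and
$K\cap4D\subset D$, so
\[
 \omega^\infty(D')\le\omega^\infty(B(x,r))\le\omega^\infty(D).
\]
By Lemma~\ref{lem:limit}, with constants depending only on $s$,
\begin{equation}\label{eq:regular}
 \omega^\infty(B(x,r))\approx r^s,\qquad x\in K,\quad0<r\le2.
\end{equation}

We recall the standard density theorem \cite[Theorem~6.9]{Mat95}: if
$\mu$ is a Radon measure, $0<c_1\le c_2<\infty$, and
\[
 c_1\le\limsup_{r\to0}\frac{\mu(B(x,r))}{(2r)^s}\le c_2
 \qquad\text{for all }x\in F,
\]
then $c_1\Hs(F)\le\mu(F)\le2^sc_2\Hs(F)$. By \eqref{eq:regular}, it
follows that $\omega^\infty(F)\approx\Hs(F)$ for all Borel sets
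$F\subset K$. Since $\diam K\le2$, the estimate \eqref{eq:regular} now
shows that $K$ is $s$-Ahlfors regular. Finally, $K$ has dimension $s$,
and every Borel set of full harmonic measure has positive
$\Hs$ measure. Hence $\dim_{\mathcal H}\omega^\infty=s$.
\end{proof}

\end{document}
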